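\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Unimodality for clans and involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can and U\u{g}urlu conjectured that the number of $d$-dimensional orbits of $\GL_p \times \GL_q$ on the flag variety of $\CC^{p+q}$ is a unimodal function of $d$. We prove this for all but finitely many pairs $(p,q)$. The same argument applies to the orbits of the orthogonal group, and shows that Bruhat order on the involutions in $S_n$ is rank-unimodal for all large $n$. We also prove a local limit theorem which locates the peak.
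\end{abstract}

\maketitle

\section{Introduction}

An \emph{arc} of an involution $z \in S_n$ is a pair $a<b$ with $z(a)=b$. Arcs $a<b$ and $c<d$ \emph{cross} if $a<c<b<d$. The \emph{length} of $z$ is
\begin{equation*}
\ell(z) = \sum_{\text{arcs } a<b} (b-a) \;-\; \#\{\text{crossing pairs of arcs}\}.
\end{equation*}
When $n=p+q$, a \emph{$(p,q)$-clan} consists of an involution in $S_n$ and a choice of sign for each fixed point, such that the signs sum to $p-q$. Its length is that of its involution. Let $E_{p,q}(t)$ and $I_n(t)$ be the length generating functions of the $(p,q)$-clans and of the involutions in $S_n$.

\begin{ex} \label{ex:small} We have
\begin{align*}
E_{2,2}(t) &= 6+6t+5t^2+3t^3+t^4,\\
E_{3,3}(t) &= 20+30t+36t^2+37t^3+34t^4+27t^5+17t^6+9t^7+4t^8+t^9,\\
I_6(t) &= 1+5t+10t^2+13t^3+14t^4+13t^5+10t^6+6t^7+3t^8+t^9.
\end{align*}
Each of these is \emph{unimodal}: the coefficients weakly increase and then weakly decrease.
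\end{ex}

These polynomials count orbits of symmetric subgroups of $\GL_n(\CC)$ on the variety of complete flags. The orbits of $\GL_p\times\GL_q$ correspond to $(p,q)$-clans, and a clan of length $\ell$ gives an orbit of dimension $\ell+\binom p2+\binom q2$ \cite{MO,Yamamoto}. The orbits of $\operatorname{O}_n$ correspond to involutions, and here $\ell$ is the codimension; it is also the rank function of Bruhat order on involutions \cite{Incitti,RS}. The remaining symmetric subgroup is $\operatorname{Sp}_n$ for even $n$, whose orbits correspond to involutions without fixed points.

For a Borel subgroup, the orbits are counted by $\prod_{i<n}(1+t+\cdots+t^{i})$, which is symmetric and unimodal. Stanley \cite{Stanley} explained these properties for every flag variety by the hard Lefschetz theorem. There is a similar product formula for $\operatorname{Sp}_n$ \cite{DS}. By contrast, the polynomials of Example~\ref{ex:small} are not even symmetric. Can and U\u{g}urlu \cite{CU} found a recurrence for $E_{p,q}(t)$ and conjectured that it is always unimodal. Related questions about statistics on involutions were raised by Dukes \cite{Dukes}. Our main result is the following.

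\begin{thm} \label{thm:main}
There is an $n_0$ such that $E_{p,q}(t)$ is unimodal whenever $p+q\geq n_0$, and $I_n(t)$ is unimodal whenever $n\geq n_0$.
\end{thm}

Thus for $n \geq n_0$, every symmetric subgroup of $\GL_n(\CC)$ has a unimodal sequence of orbit counts. No relation between $p$ and $q$ is assumed. We do not compute $n_0$, so the conjecture of Can and U\u{g}urlu remains open for finitely many pairs $(p,q)$.

The proof also describes the coefficients near the peak.

\begin{thm} \label{thm:local}
Let $p\geq q\to\infty$ and $n=p+q$. Let $X$ be the length of a uniformly random $(p,q)$-clan, with mean $\mu$ and variance $\tau^2$. Then $\tau$ has order $n\sqrt q$, and
\begin{equation*}
\sup_m \Big| \tau\,\PP(X=m) - \frac{1}{\sqrt{2\pi}}e^{-(m-\mu)^2/2\tau^2}\Big| \longrightarrow 0.
\end{equation*}
The largest coefficient of $E_{p,q}(t)$ occurs in degree $\mu+o(\tau)=\frac13pq+\frac16q^2+O(n\sqrt q)$. The same statements hold for involutions in $S_n$, with $p=\lceil n/2\rceil$ and $q=\lfloor n/2\rfloor$.
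\end{thm}

In Section~\ref{sec:count} we write both generating functions as sums of symmetric unimodal polynomials, whose centers vary widely. Section~\ref{sec:ends} deals with the coefficients of low and high degree by comparing these summands. The middle coefficients are treated for fixed $q$ in Section~\ref{sec:few}, and for large $q$, uniformly in $p$, in Section~\ref{sec:many}. Combining a local estimate in the middle with separate arguments at the ends is a classical approach to unimodality; see for instance Odlyzko and Richmond \cite{OR}. Lacking a product formula, we control the spread of the centers by viewing the summands as weighted matchings of a path.

\section{Counting clans by length}
\label{sec:count}

\begin{defn}
A set $S\subseteq[n-1]=\{1,\ldots,n-1\}$ is \emph{sparse} if it contains no two consecutive integers. Write $\Sigma S$ for the sum of its elements, and set
\begin{equation*}
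P_S(t)=\prod_{i\in S}(t+t^2+\cdots+t^i).
\end{equation*}
\end{defn}

The letter $S$ will always denote a sparse set. The next formula is the involution form of the recurrence in \cite{CU}.

\begin{prop} \label{prop:expansion}
The length generating function of the involutions in $S_n$ with $k$ arcs is $\sum_{|S|=k}P_S(t)$.
\end{prop}

\begin{proof}
If $n$ is a fixed point, deleting it does not change the length. Suppose that $a<n$ is an arc, and delete both $a$ and $n$. The arcs which become shorter are the arcs $c<d$ with $c<a<d$. Each becomes shorter by $1$, and these are exactly the arcs which crossed the deleted one. So the length drops by $n-a$, which takes each value in $[n-1]$ once. The two cases correspond to $n-1\notin S$ and $n-1\in S$, and the result follows by induction on $n$.
\end{proof}

Since $E_{p,q}=E_{q,p}$, we assume $q\leq p$. An involution with $k\leq q$ arcs underlies $\binom{n-2k}{q-k}$ clans, and one with more arcs underlies none (cf.\ \cite[Section 5]{BP}). Both of our generating functions therefore have the form
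\begin{equation} \label{eq:F}
F(t)=\sum_m a_mt^m=\sum_{|S|\leq q}c_{|S|}P_S(t).
\end{equation}
For clans, $c_k=\binom{n-2k}{q-k}$. For involutions, $c_k=1$, and we set $p=\lceil n/2\rceil$ and $q=\lfloor n/2\rfloor$. We treat the two cases together.

\begin{ex}
For $(2,2)$-clans, \eqref{eq:F} reads
\begin{equation*}
E_{2,2}(t)=6+2\big(t+(t+t^2)+(t+t^2+t^3)\big)+t(t+t^2+t^3).
\end{equation*}
Also $E_{p,0}(t)=1$ and $E_{p,1}(t)=n+(n-1)t+\cdots+t^{n-1}$. These last two are unimodal, so from now on we assume $q\geq2$.
\end{ex}

\begin{lem} \label{lem:weights}
The weights $c_k$ have the following properties.
\begin{enumerate}[(a)]
\item $c_q=1$, and $c_k\leq n^{q-k}/(q-k)!$.
\item $(q-k)/2n\leq c_{k+1}/c_k\leq1$ for $k<q$.
\item $(\lfloor n/2\rfloor-k)\,c_{k+1}/c_k$ is weakly decreasing for $0 \leq k<q$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear, as are (b) and (c) for involutions. For clans, put $x=p-k$ and $y=q-k$, so that $x\geq y\geq1$. Then $c_{k+1}/c_k=xy/((x+y)(x+y-1))$, which gives (b). The quantity in (c) is $xy/(2(x+y-1))$ for even $n$ and $xy/(2(x+y))$ for odd $n$. Both are weakly increasing in $x$ and $y$.
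\end{proof}

For a polynomial $P$, let $\Delta_m(P)=[t^m](1-t)P$ and $\Delta^2_m(P)=[t^m](1-t)^2P$ be the first and second differences of its coefficients. A \emph{valley} of $F$ is a pair $m<m'$ with $\Delta_m(F)<0<\Delta_{m'}(F)$. Thus $F$ is unimodal if and only if it has no valley.

\begin{lem} \label{lem:summands}
Let $|S|=k$.
\begin{enumerate}[(a)]
\item The coefficients of $P_S$ are positive in degrees $k,\ldots,\Sigma S$, log-concave, and symmetric about $(k+\Sigma S)/2$. In particular, $\Delta_m(P_S)\geq0$ if $2m-1\leq k+\Sigma S$, and $\Delta_m(P_S)\leq0$ if $2m-1\geq k+\Sigma S$.
\item If $k,m\geq2$, then $|\Delta_m(P_S)|\leq\binom{m-2}{k-2}$. If also $\min S\geq m$, then $\Delta_m(P_S)=\binom{m-2}{k-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because convolution preserves symmetry, and preserves log-concavity for sequences without internal zeros. For (b), choose $i\in S$ and write $(1-t)P_S=(t-t^{i+1})P_{S\setminus\{i\}}$. Every coefficient of $P_{S\setminus\{i\}}$ in degree at most $m-1$ lies between $0$ and $\binom{m-2}{k-2}$, the number of compositions of $m-1$ into $k-1$ parts. If $\min S\geq m$, the coefficient in degree $m-1$ attains this bound and the one in degree $m-1-i$ is $0$.
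\end{proof}

Most of our lower bounds come from one family of summands.

\begin{lem} \label{lem:family}
There is a family $\G$ of at least $(n/20q)^q$ sparse sets $\{i_1<\cdots<i_q\}$, each having sum at least $0.9pq$ and satisfying $i_j\geq jn/4q$ for all $j$. Consequently,
\begin{equation} \label{eq:family}
\sum_{S\in\G}\prod_{i\in S}i\;\geq\;\Big(\frac{n^2}{80eq}\Big)^q.
\end{equation}
\end{lem}

\begin{proof}
Let $b=\lfloor(p-q)/10\rfloor$, and take $i_j=p-q+2j-1-y_j$ for integers $b\geq y_1\geq\cdots\geq y_q\geq0$. This gives $\binom{q+b}{q}\geq(p/10q)^q\geq(n/20q)^q$ sparse sets. Each has sum at least $pq-qb\geq0.9pq$, and
\begin{equation*}
i_j\geq0.9(p-q+j)\geq0.9jp/q\geq jn/4q.
\end{equation*}
Now \eqref{eq:family} follows from $q!\geq(q/e)^q$.
\end{proof}

\section{Short and long clans}
\label{sec:ends}

Fix $m$, and call $S$ \emph{negative} if $\Delta_m(P_S)<0$. By Lemma~\ref{lem:summands}(a), a negative set has $\Sigma S<2m$. We show in three steps that for small $m$, the other sets outweigh the negative ones.

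\begin{lem} \label{lem:tiny}
If $n$ is large and $m\leq n/8$, then $\Delta_m(F)\geq0$.
\end{lem}

\begin{proof}
The ratio $a_1/a_0=(n-1)c_1/c_0$ is $pq/n$ for clans and $n-1$ for involutions. Both are at least $1$, so assume $m\geq2$. The empty set contributes $0$ to $\Delta_m(F)$, and the singletons together contribute $-c_1$.

If $S$ is negative and $|S|\geq2$, add $2m$ to each of its elements. This gives a sparse subset $S'$ of $(2m,n/2]$, and $\Delta_m(P_S)+\Delta_m(P_{S'})\geq0$ by Lemma~\ref{lem:summands}(b). The map $S\mapsto S'$ is injective and preserves size, so all these negative contributions are cancelled.

The sparse $2$-subsets of $(n/2,n)$ have not been used. There are $(1+o(1))n^2/8$ of them, and each contributes $c_2\geq c_1/2n$. For large $n$ they cancel the singletons.
\end{proof}

\begin{lem} \label{lem:linear}
Fix $B\geq1$. If $n$ is large in terms of $B$ and $m\leq Bq$, then $\Delta_m(F)\geq0$.
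\end{lem}

\begin{proof}
By Lemma~\ref{lem:tiny} we may assume $m>n/8$, so $q>\eta n$ where $\eta=1/8B$. A negative set has $|S|^2\leq\Sigma S<Bn$, and its contribution has absolute value at most $c_0n^{|S|}$. The negative sets therefore contribute at most $c_0e^{O(\sqrt n\log n)}$ in absolute value.

Let $k=\lfloor\eta n/32\rfloor$, and let $S$ consist of $k$ even numbers in $(n/2,n)$. The coefficient of $t^m$ in $P_S$ is positive and at most $2^m\leq2^{Bn}$. The central coefficient is at least $(n/2)^k/n^2$, which is larger, and it occurs in a degree greater than $m$. Log-concavity forces $\Delta_m(P_S)\geq1$.

There are at least $(n/5k)^k\geq(32/5\eta)^k$ such sets, and $c_k\geq c_0(\eta/4)^k$ by Lemma~\ref{lem:weights}(b). Together they contribute at least $c_0(8/5)^k$, which exceeds $c_0e^{O(\sqrt n\log n)}$ for large $n$.
\end{proof}

\begin{lem} \label{lem:moderate}
There is an absolute constant $B$ such that $\Delta_m(F)\geq0$ whenever $Bq\leq m\leq nq/B$.
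\end{lem}

\begin{proof}
Take $B\geq16000$ and set $\lambda=m/q$, so that $B\leq\lambda\leq n/B$. There are at most $\binom{2m}{k}/k!\leq(2m)^k/k!^2$ negative sets of size $k$. For $k\geq2$, each has $|\Delta_m(P_S)|\leq k^2m^{k-2}/k!$, and the singletons contribute at most $c_1$ in absolute value. By Lemma~\ref{lem:weights}(a) and the inequality $1/j!\leq e^q/q^j$, the absolute value of the total negative contribution is at most
\begin{equation} \label{eq:negative}
\sum_{k=1}^q\frac{n^{q-k}}{(q-k)!}\,\frac{2^kk^2m^{2k-2}}{k!^3}
\;\leq\;\frac{C^q}{m^2q^q}\max_{k \leq q} n^{q-k}\lambda^{2k}
\;\leq\;\frac1{m^2}\Big(\frac{Cn\lambda}{Bq}\Big)^q.
\end{equation}
Here $C$ is an absolute constant, and the last step uses $n\leq n\lambda/B$ and $\lambda^2\leq n\lambda/B$.

Now take $S=\{i_1<\cdots<i_q\}\in\G$, and write $f(r)=[t^r]P_S$. We claim that
\begin{equation} \label{eq:coefficient}
f(r)\geq\frac1{2r}\Big(\frac r{eq}\Big)^q\qquad\text{for }2q\leq r\leq nq/16.
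\end{equation}
In this range $\lceil jr/q^2\rceil\leq i_j$, and
\begin{equation*}
\sum_j\big(\lceil jr/q^2\rceil+1\big)\leq r+2q\leq2r\leq\sum_j(i_j+1).
\end{equation*}
So there are integers $h_j$ with $jr/q^2\leq h_j\leq i_j$ and $\sum_j(h_j+1)=2r$. The polynomial $\prod_j(t+\cdots+t^{h_j})$ is coefficientwise at most $P_S$. It has at most $2r$ terms, its largest coefficient is in degree $r$, and its coefficients sum to $\prod_jh_j\geq(r/eq)^q$. This proves \eqref{eq:coefficient}.

We also have $f(m)\leq\binom{m-1}{q-1}\leq q(e\lambda)^q/m$. Applying \eqref{eq:coefficient} with $r=1000m$ gives
\begin{equation*}
\frac{f(1000m)}{f(m)}\geq\frac{(1000/e^2)^q}{2000q}\geq2,
\end{equation*}
because $q\geq2$. By log-concavity, $f(m)/f(m-1)\geq2^{1/1000m}$. Hence
\begin{equation*}
\Delta_m(P_S)\geq\frac{f(m)}{2000m}\geq\frac{(\lambda/e)^q}{4000m^2}.
\end{equation*}
The family $\G$ thus contributes at least $(n\lambda/20eq)^q/4000m^2$. This exceeds \eqref{eq:negative} once $B$ is large enough.
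\end{proof}

Fix $B$ as in Lemma~\ref{lem:moderate}, and call the interval $[nq/B,\,2pq/3]$ the \emph{middle range}.

\begin{prop} \label{prop:middle}
If $n$ is large, both members of any valley of $F$ lie in the middle range.
\end{prop}

\begin{proof}
Lemmas~\ref{lem:linear} and \ref{lem:moderate} show that $\Delta_m(F)\geq0$ for $m\leq nq/B$. Every set in \eqref{eq:F} has $\Sigma S\leq(n-1)+(n-3)+\cdots+(n-2q+1)=pq$. By Lemma~\ref{lem:summands}(a), $\Delta_m(F)\leq0$ for $m\geq(pq+q+1)/2$. When $p\geq6$, this includes all $m\geq2pq/3$.
\end{proof}

\section{Clans with few arcs}
\label{sec:few}

\begin{prop} \label{prop:few}
For each fixed $q\geq2$, the polynomial $E_{p,q}(t)$ is unimodal for all large $p$.
\end{prop}

\begin{proof}
Implied constants in this proof depend on $q$. Set
\begin{equation*}
Q(t)=\sum_{i=1}^{n-1}(t+\cdots+t^i)=\frac{t\,(n(1-t)-1+t^n)}{(1-t)^2},
\qquad H=E_{p,q}-\frac{Q^q}{q!}.
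\end{equation*}
Then $H$ is the sum of the terms of \eqref{eq:F} with $|S|<q$, minus $1/q!$ times a sum of $O(n^{q-1})$ products of $q$ factors $t+\cdots+t^i$. These products correspond to the $q$-tuples in which some two entries differ by at most $1$.

We claim that $\Delta^2_m(H)=O(n^{2q-4})$ for $m\geq3$, except that $\Delta^2_{n+1}(H)=O(n)$ when $q=2$. Sort the terms of $H$ by their number $k$ of factors.
\begin{itemize}
\item A product of $k\geq3$ factors has second differences $O(n^{k-3})$. The sets of size $k$ with $3\leq k<q$ therefore contribute $O(n^{q-k}n^kn^{k-3})=O(n^{2q-4})$. When $q\geq3$, the tuples contribute $O(n^{q-1}n^{q-3})$.
\item Multiplying a product of two factors by $(1-t)^2$ gives $t^2(1-t^i)(1-t^j)$. This involves $t^m$ only if $m-2\in\{i,j,i+j\}$. So the sets of size $2$ contribute $O(n^{q-1})$ when $q\geq3$, and the tuples contribute $O(1)$ when $q=2$.
\item The singletons contribute $c_1=O(n^{q-1})$ if $m=n+1$, and nothing otherwise. The empty set contributes nothing.
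\end{itemize}
This proves the claim. Summing over degrees greater than $m$ gives $\Delta_m(H)=O(n^{2q-3})$ for $m\geq3$.

Let $g(x)=1-x$ on $[0,1]$ and $g(x)=0$ elsewhere, and let $G$ be the $q$-fold convolution of $g$. The Laplace transform of $g$ is $(y-1+e^{-y})/y^2$, so
\begin{equation*}
G(x)=\sum_{a+b+j=q}\frac{(-1)^bq!}{a!\,b!\,j!}\,\frac{(x-j)_+^{2q-a-1}}{(2q-a-1)!},
\qquad
Q^q=\sum_{a+b+j=q}\frac{(-1)^bq!}{a!\,b!\,j!}\,\frac{n^at^{q+nj}}{(1-t)^{2q-a}}.
\end{equation*}
Comparing these term by term, and using the bounds on $H$, we get
\begin{equation} \label{eq:spline}
\frac{q!\,\Delta_m(F)}{n^{2q-2}}=G'(m/n)+o(1),\qquad
\frac{q!\,\Delta^2_m(F)}{n^{2q-3}}=G''(m/n)+o(1).
\end{equation}
Both estimates are uniform for $m/n$ in compact subsets of $(0,q)$, and $G'$ and $G''$ are continuous there. The one exception is that the point $1$ must be excluded for $G''$ when $q=2$.

The function $g(x)e^{x^2/2}$ is log-concave, and $\sum_{j=1}^q x_j^2-(\sum_{j=1}^q x_j)^2/q$ is convex. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Prekopa}, the function $G(x)e^{x^2/2q}$ is log-concave. Since $G(0)=G(q)=0$, there is an $x_0\in(0,q)$ with $G'>0$ on $(0,x_0)$ and $G'<0$ on $(x_0,q)$. When $q=2$, we have $G(x)=x-x^2+x^3/6$ on $[0,1]$, so $x_0=2-\sqrt2\neq1$. Thus in every case $G''$ is continuous near $x_0$, and $G''(x_0)\leq-G(x_0)/q<0$.

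By \eqref{eq:spline}, for large $n$ the sequence $\Delta_m(F)$ is decreasing while $m/n$ lies in a small fixed neighborhood of $x_0$. On the rest of the middle range, it is positive to the left of that neighborhood and negative to the right. Proposition~\ref{prop:middle} now shows that there is no valley.
\end{proof}

\section{Clans with many arcs}
\label{sec:many}

In this section $q$ is large, $p\geq q$ is arbitrary, and $\sigma=n\sqrt q$. The letters $c$ and $C$, without subscripts, denote positive absolute constants which may change from line to line.

\begin{defn}
For real $s$, let $w_i=e^s+e^{2s}+\cdots+e^{is}$. Under the probability measure $\PP_s$, a set $S$ with $|S|\leq q$ is chosen with probability proportional to $c_{|S|}\prod_{i\in S}w_i$. Independently of $S$ and of each other, variables $U_i\in[i]$ are chosen with $\PP_s(U_i=u)=e^{su}/w_i$. Set
\begin{equation*}
X=\sum_{i\in S}U_i\qquad\text{and}\qquad M=\EE_s(X\mid S)=\sum_{i\in S}\EE_sU_i.
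\end{equation*}
\end{defn}

By \eqref{eq:F}, we have $\PP_s(X=m)=a_me^{sm}/F(e^s)$. The first two derivatives of $\log F(e^s)$ are $\EE_sX$ and $\Var_sX$. At $s=0$, the variable $X$ is distributed as the length of a uniformly random clan or involution, and we write $\mu=\EE_0X$.

\begin{lem} \label{lem:poisson}
Let $Y$ be a random variable with support $\{0,\ldots,q\}$. If $h(y)=(y+1)\PP(Y=y+1)/\PP(Y=y)$ is weakly decreasing, then $\Var Y\leq\EE Y$.
\end{lem}

\begin{proof}
An increasing and a decreasing function of $Y$ have nonpositive covariance. Hence $\EE Y(Y-1)=\EE\,Yh(Y)\leq\EE Y\cdot\EE h(Y)=(\EE Y)^2$.
\end{proof}

The next lemma bounds the spread of the centers of the summands in \eqref{eq:F}.

\begin{lem} \label{lem:variance}
For every $s$, we have $\Var_sM\leq2\sigma^2$ and $\Var_sX\leq3\sigma^2$.
\end{lem}

\begin{proof}
For $2j\leq x\leq n$, let $\Omega(x,j)$ be the set of sparse $j$-subsets of $[x-1]$, with probabilities proportional to $\prod_{i\in S}w_i$. Let $\alpha(x,j)$ and $\beta(x,j)$ be the mean and variance of $M$ on this space.

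Writing sets as increasing sequences makes $\Omega(x,j)$ a distributive lattice under the componentwise order, and $\PP(S\wedge S')\PP(S\vee S')=\PP(S)\PP(S')$. By the FKG inequality \cite{FKG}, increasing functions on it have nonnegative covariance. The numbers $\EE_sU_i$ increase with $i$ and lie in $[0,n]$, so $M$ is increasing. Its mean therefore weakly rises when we condition on an upper set, and weakly falls when we condition on a lower set. In particular, $\alpha(x,j)$ is weakly increasing in $x$.

Let $j\geq1$. Given that the least element of $S$ is $i$, the rest is distributed as a member of $\Omega(x,j-1)$ conditioned to have all elements at least $i+2$. Given that the greatest element is $i$, the rest is distributed as a member of $\Omega(i-1,j-1)$. It follows that
\begin{equation} \label{eq:interlace}
\alpha(x,j-1)\leq\alpha(x,j)\leq\alpha(x-2,j-1)+n.
\end{equation}

Let $\rho$ be the probability that a member of $\Omega(x,j)$ contains $x-1$. The mean of $M$ given this event is $\alpha(x-2,j-1)+\EE_sU_{x-1}$. If $\rho<1$, the mean given its complement is $\alpha(x-1,j)$. By \eqref{eq:interlace} and monotonicity in $x$, both lie between $\alpha(x-2,j-1)$ and $\alpha(x-2,j-1)+n$. Hence
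\begin{equation*}
\beta(x,j)\leq\rho\,\beta(x-2,j-1)+(1-\rho)\,\beta(x-1,j)+\rho n^2,
\end{equation*}
where the middle term is omitted if $\rho=1$. By induction, $\beta(x,j)\leq jn^2$. Also, \eqref{eq:interlace} shows that $\alpha(n,k)$ changes by at most $n$ when $k$ changes by $1$. Conditioning on $|S|$ now gives
\begin{equation*}
\Var_sM\leq qn^2+n^2\Var_s|S|.
\end{equation*}

Let $Z_k=\sum_{|S|=k}\prod_{i\in S}w_i$ and $N=\lfloor n/2\rfloor$. Sparse sets are the matchings of a path on $n$ vertices. The matching generating polynomial of a graph with positive edge weights has only real roots \cite{HL}, so this holds for $\sum_{k=0}^NZ_ky^k$. By Newton's inequalities, $(k+1)Z_{k+1}/((N-k)Z_k)$ is weakly decreasing. Multiplying by the sequence in Lemma~\ref{lem:weights}(c), we see that Lemma~\ref{lem:poisson} applies to $|S|$. So $\Var_s|S|\leq q$, and the bound for $M$ follows. The bound for $X$ follows because $\Var_s(X\mid S)\leq qn^2$.
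\end{proof}

We will use the following consequence of Lemma~\ref{lem:weights}(a). If $t\in\CC$ satisfies $|t+\cdots+t^i|\leq W$ for all $i<n$, then
\begin{equation} \label{eq:upper}
|F(t)|\leq\sum_{k=0}^q\frac{n^{q-k}}{(q-k)!}\,\frac{(nW)^k}{k!}\leq\Big(\frac{en(1+W)}q\Big)^q.
\end{equation}

\begin{lem} \label{lem:tilt}
There is an absolute constant $T$ such that, for large $n$, every $m$ in the middle range equals $\EE_sX$ for some $|s|\leq T/n$.
\end{lem}

\begin{proof}
Let $1\leq T\leq n$. By \eqref{eq:upper}, $F(1)\leq(en^2/q)^q$. At $s=-T/n$ we have $w_i\geq(i/n)w_n\geq i/2eT$. Convexity of $\log F(e^s)$ and \eqref{eq:family} give
\begin{equation*}
\EE_{-T/n}X\leq\frac nT\log\frac{F(1)}{F(e^{-T/n})}\leq\frac{nq}T\log(160e^3T).
\end{equation*}
At $s=T/n$ we have $w_i\geq(i/10)e^{0.9iT/n}$. Since the members of $\G$ have sum at least $0.9pq$,
\begin{equation*}
\EE_{T/n}X\geq\frac nT\log\frac{F(e^{T/n})}{F(1)}\geq0.81pq-\frac{nq}T\log(800e^2).
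\end{equation*}
As $n\leq2p$, these two means enclose the middle range when $T$ is large enough.
\end{proof}

From now on we fix $T$ and assume $|s|\leq T/n$. Then $e^{-T}i\leq w_i\leq e^Ti$, and \eqref{eq:family} gives
\begin{equation} \label{eq:lower}
F(e^s)\geq(cn^2/q)^q.
\end{equation}
Given $\epsilon>0$, call $S$ \emph{rich} if at least $q/2$ of its elements are $\geq\epsilon n$.

\begin{lem} \label{lem:fourier}
There is an absolute constant $\epsilon>0$ such that for large $q$, the set $S$ is rich with probability at least $1-2^{-q}$. Moreover, the bound
\begin{equation} \label{eq:fourier}
|\varphi(\theta)|\leq\frac C{1+\sigma^4\theta^4}\qquad(|\theta|\leq\pi)
\end{equation}
holds when $\varphi$ is the characteristic function of $X$, and when $\varphi$ is the characteristic function of $X$ given any rich $S$.
\end{lem}

\begin{proof}
Sort the sets which are not rich by their number $j$ of elements $\geq\epsilon n$ and their number $l$ of other elements. If $n^{-1}+\epsilon^2\leq1$, their total weight is at most
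\begin{equation*}
\sum_{j<q/2}\sum_{l=0}^{q-j}\frac{n^{q-j-l}}{(q-j-l)!}\,\frac{(e^Tn^2)^j}{j!}\,\frac{(e^T\epsilon^2n^2)^l}{l!}
\leq\frac{(2e^Tn^2)^q}{q!}\,(n^{-1}+\epsilon^2)^{q/2}.
\end{equation*}
For small $\epsilon$ and large $n$, the first claim follows from \eqref{eq:lower}.

For $t=e^{s+\ii\theta}$ and $i<n$, we have $|t+\cdots+t^i|=|t||1-t^i|/|1-t|\leq C/|\theta|$. Using \eqref{eq:upper} and \eqref{eq:lower}, we can therefore choose an absolute constant $A$ such that
\begin{equation*}
|\EE_se^{\ii\theta X}|\leq\Big(\frac A{2n|\theta|}\Big)^q,
\qquad
|\EE_se^{\ii\theta U_i}|\leq\frac A{2n|\theta|}\quad\text{for }i\geq\epsilon n.
\end{equation*}
If $|\theta|\geq A/n$ and $q\geq8$, each of the characteristic functions in the lemma is then bounded by $2^{-q/2}(A/n\theta)^4=2^{-q/2}q^2A^4/(\sigma\theta)^4$. This gives \eqref{eq:fourier} for such $\theta$.

Suppose $|\theta|\leq A/n$ and $i\geq\epsilon n$. Let $U_i'$ be an independent copy of $U_i$, and let $\delta=\min(\epsilon/4,1/A)$. Each value of $U_i$ has probability at least $c/n$, so $\delta n\leq U_i-U_i'\leq2\delta n$ with probability at least $c$. On this event $|\theta(U_i-U_i')|\leq2$. Hence
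\begin{equation*}
1-|\EE_se^{\ii\theta U_i}|^2=\EE_s\big(1-\cos\theta(U_i-U_i')\big)\geq cn^2\theta^2.
\end{equation*}
So the characteristic function of $X$ given a rich $S$ is bounded by $e^{-c\sigma^2\theta^2}$. For the unconditioned characteristic function we add $2^{-q}$, which is also at most $e^{-c\sigma^2\theta^2}$ because $\sigma^2\theta^2\leq A^2q$. Again \eqref{eq:fourier} follows.
\end{proof}

Write $\gamma_v$ for the normal density with mean $0$ and variance $v$, and $\Delta$ for the backward difference in $m$.

\begin{lem} \label{lem:inversion}
Consider a sequence of integer-valued random variables $Y$ whose characteristic functions satisfy \eqref{eq:fourier}, with $\sigma\to\infty$. Suppose that $(Y-\EE Y)/\sigma$ converges in law to a centered normal variable of variance $v\geq0$. Then $v\geq c$, and for $r=0,1,2$,
\begin{equation*}
\sup_m\Big|\sigma^{r+1}\Delta^r\PP(Y=m)-\gamma_v^{(r)}\Big(\frac{m-\EE Y}\sigma\Big)\Big|\longrightarrow0.
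\end{equation*}
\end{lem}

\begin{proof}
Let $\psi$ be the characteristic function of $(Y-\EE Y)/\sigma$. Then $\psi(y)\to e^{-vy^2/2}$, and $|\psi(y)|\leq C/(1+y^4)$ for $|y|\leq\pi\sigma$. This forces $v\geq c$. By Fourier inversion,
\begin{equation*}
\sigma^{r+1}\Delta^r\PP(Y=m)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}\psi(y)\big(\sigma(1-e^{\ii y/\sigma})\big)^re^{-\ii y(m-\EE Y)/\sigma}\,dy.
\end{equation*}
Apart from its last factor, the integrand does not depend on $m$. It tends to $e^{-vy^2/2}(-\ii y)^r$ and is dominated by the integrable function $C|y|^r/(1+y^4)$.
\end{proof}

\begin{prop} \label{prop:away}
There is an absolute constant $R$ with the following property. If $q$ is large and $m$ is in the middle range, then $\Delta_m(F)>0$ when $m\leq\mu-R\sigma$, and $\Delta_m(F)<0$ when $m\geq\mu+R\sigma$.
\end{prop}

\begin{proof}
Choose $s$ as in Lemma~\ref{lem:tilt}. By Chebyshev's inequality and Lemmas~\ref{lem:variance} and \ref{lem:fourier}, with probability at least $1/4$ the set $S$ is rich and $|M-m|\leq2\sigma$.

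We claim that $\PP_s(X=m\mid S)\geq c/\sigma$ for every such $S$ when $q$ is large. If not, take a sequence of examples with $q\to\infty$ and $\sigma\PP_s(X=m\mid S)\to0$. Given $S$, the variable $X$ is a sum of independent terms bounded by $n=o(\sigma)$, and its variance is at most $\sigma^2$. Along a subsequence, $(X-M)/\sigma$ therefore converges in law to a centered normal variable, by Lindeberg's theorem. Lemma~\ref{lem:inversion} with $r=0$ gives a contradiction.

It follows that $\PP_s(X=m)\geq c/\sigma$. On the other hand, \eqref{eq:fourier} and Fourier inversion give $|\Delta\PP_s(X=m)|\leq C/\sigma^2$. Thus
\begin{equation*}
\log\frac{a_{m-1}}{a_m}=s+\log\frac{\PP_s(X=m-1)}{\PP_s(X=m)}=s+O(1/\sigma).
\end{equation*}
Finally, $m-\mu=\int_0^s\Var_uX\,du$. So $s$ has the sign of $m-\mu$, and $|s|\geq R/3\sigma$ by Lemma~\ref{lem:variance}. For large $R$, the term $s$ dominates the error.
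\end{proof}

It remains to study a window of width $O(\sigma)$ around $\mu$, for which the uniform measure suffices.

\begin{lem} \label{lem:clt}
Take $s=0$. Along any sequence with $q\to\infty$ and $\Var_0X/\sigma^2\to v$, the variable $(X-\mu)/\sigma$ converges in law to a centered normal variable of variance $v$. Also, $\mu=\frac13pq+\frac16q^2+O(\sigma)$.
\end{lem}

\begin{proof}
Let $k$ be the number of arcs of a uniformly random clan or involution, and let $Y=q-k$. There are $n!/(2^kk!(n-2k)!)$ involutions with $k$ arcs. So in the notation of Lemma~\ref{lem:poisson},
\begin{equation*}
h(y)=\frac{2(q-y)}{p-q+y+1}\ \text{ for clans},\qquad
h(y)=\frac{q-y}{2y+1+2(p-q)}\ \text{ for involutions}.
\end{equation*}
Both functions are decreasing and at most $2q/(y+1)$. Hence $\EE Y^2=\EE(Y+1)h(Y)\leq2q$, and
\begin{equation} \label{eq:arcs}
\Var Y\leq\EE Y\leq\sqrt{2q}.
\end{equation}

Given $k$, the involution $z$ is uniform among those with $k$ arcs. We can generate it by choosing $k$ pairs of points and $n-2k$ single points in $[0,1]$, all independent and uniform, and reading them from left to right. By the definition of length,
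\begin{align*}
\ell(z)=k&+\#\{\text{crossing pairs of arcs}\}+2\,\#\{\text{nested pairs of arcs}\}\\
&+\#\{(\text{arc},\ \text{fixed point beneath it})\}.
\end{align*}
Its mean is $\mu_k=k+\binom k2+\frac13k(n-2k)$.

Regard each arc and each fixed point as one random variable. Then $\ell(z)-k$ is a sum of $O(qn)$ bounded functions, each depending on a different pair of these independent variables. Following Hoeffding \cite{Hoeffding}, split each function into its mean, two centered functions of one variable, and a remainder with conditional mean $0$ given either variable. The remainders are uncorrelated, so their sum has variance $O(qn)=o(\sigma^2)$. The functions of one variable add up to a sum of independent centered terms, each of size $O(n)=o(\sigma)$. The variance of this sum is
\begin{equation*}
\tau_k^2=k\Var\big((k-1)g_1+(n-2k)g_2\big)+(n-2k)k^2\Var g_3,
\end{equation*}
where $g_1,g_2$ are fixed bounded functions of a random arc and $g_3$ is a fixed bounded function of a random point.

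When $k$ changes by $1$, the mean $\mu_k$ changes by $O(n)$ and $\tau_k^2$ changes by $O(n^2)$. Averaging over $k$ and using \eqref{eq:arcs}, we get
\begin{equation*}
\EE(\mu_k-\mu)^2=o(\sigma^2),\qquad\EE|\tau_k^2-\tau_q^2|=o(\sigma^2),\qquad\mu=\mu_q+O(\sigma).
\end{equation*}
So $\Var_0X=\tau_q^2+o(\sigma^2)$, and $\tau_k^2/\sigma^2\to v$ in probability. Lindeberg's theorem, applied given $k$, proves the first claim. The second holds because $\mu_q=\frac13pq+\frac16q^2+\frac12q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:variance}, every sequence with $q\to\infty$ has a subsequence along which $\tau^2/\sigma^2$ converges to some $v\leq3$. Lemmas~\ref{lem:clt}, \ref{lem:fourier} and \ref{lem:inversion} show that $v\geq c$, and that the local estimate holds along this subsequence. It therefore holds along the whole sequence. The local estimate places the largest coefficient in degree $\mu+o(\tau)$, and Lemma~\ref{lem:clt} gives the value of $\mu$.
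\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose there is a sequence of counterexamples with $n\to\infty$. By Proposition~\ref{prop:few}, we must have $q\to\infty$. Pass to a subsequence along which $\Var_0X/\sigma^2\to v$. By Lemmas~\ref{lem:clt}, \ref{lem:fourier} and \ref{lem:inversion}, we have $v>0$, and uniformly in $x=(m-\mu)/\sigma$,
\begin{equation*}
\frac{\sigma^2\Delta_m(F)}{F(1)}=\gamma_v'(x)+o(1),\qquad
\frac{\sigma^3\Delta^2_m(F)}{F(1)}=\gamma_v''(x)+o(1).
\end{equation*}
Far enough along the sequence, the second estimate shows that $\Delta_m(F)$ is decreasing for $|x|\leq\sqrt v/2$. The first shows that $\Delta_m(F)$ has the sign of $-x$ for $\sqrt v/2\leq|x|\leq R$. By Proposition~\ref{prop:away}, it also has the sign of $-x$ on the part of the middle range where $|x|\geq R$. So the middle range contains no valley. By Proposition~\ref{prop:middle}, $F$ is unimodal, a contradiction.
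\end{proof}

\end{document}
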